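\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\om}{\underline{\omega}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cond}{cond}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\sect}[1]{\par\bigskip\noindent\textbf{#1}\par}
\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Supersingular points and the Gorenstein property of Eisenstein Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Ohta proved that an Eisenstein component of Hida's Hecke algebra for modular forms is Gorenstein when the corresponding forms (mod $p$) with companions make up a line. We give a short proof of this theorem in its original generality. It rests on a finite sum over supersingular elliptic curves, which pairs the whole space of modular forms (mod $p$) of weight $k$ with itself. The same sum shows that the hypothesis holds exactly when one of two explicit multiples of Bernoulli numbers is a $p$-adic unit.

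\medskip
\noindent\textbf{Mathematics Subject Classification 2020.} 11F33, 11F25.

\sect{Introduction}
\medskip

Eisenstein components of Hecke algebras carry information about class groups of cyclotomic fields. Harder and Pink [HP] and Kurihara [Ku] found that this information becomes very precise when the component acting on cusp forms is Gorenstein. For the components acting on all modular forms, Skinner and Wiles [SW] obtained complete intersections from the deformation theory of Galois representations. Ohta [O3] then gave a criterion for the Gorenstein property in terms of companion forms, valid for a larger class of components. An example of Wake [Wa] shows that some hypothesis is needed.

Our purpose is to give a short proof of Ohta's theorem. The text covers every level, weight and pair of characters allowed in [O3], Theorem (3.3.2). In this introduction we describe the case of level one.

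\medskip
Let $p\ge5$ be a prime, let $k$ be even with $4\le k\le p-3$, and put $k'=p+1-k$. Write $M_k\supset S_k$ for the spaces of modular forms and cusp forms of weight $k$ over $\overline{\F}_p$. Let $M\subset M_k$ and $M'\subset M_{k'}$ be the generalized Hecke eigenspaces containing the Eisenstein series $E$ and $E'$. Let $\cH$ be the local component of Hida's ordinary Hecke algebra for modular forms which corresponds to $E$. With $\theta=q\,d/dq$, one calls $f\in M_k$ and $g\in M_{k'}$ \emph{companions} if $\theta^{k'}f=\theta g$. The elements of $M'$ which have a companion form a subspace, whose dimension is denoted by $c(\fm')$.

\begin{stmt}{Theorem 1 (Ohta)}
The ring $\cH$ is Gorenstein whenever $c(\fm')=1$.
\end{stmt}

Ohta showed that the hypothesis holds if $B_k$ or $B_{k'}$ is a $p$-adic unit, and left the converse open in [O3], (3.3.4). Our argument gives both directions.

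\begin{stmt}{Theorem 2}
We have $c(\fm')=1$ if and only if at least one of the Bernoulli numbers $B_k$, $B_{k'}$ is a $p$-adic unit.
\end{stmt}

The proofs use the following bilinear form on $M_k\times M_k$:
\[
(f,g)=\sum_{x\ \mathrm{supersingular}}\frac1{|\Aut x|}\,
\frac{f(x)\,(Vg)(x)}{B(x)^k},
\qquad Vg=g(q^p),\quad B=\frac{E_{p+1}}{12}.
\]
Replacing each isogeny by its dual shows that the Hecke operators prime to $p$ are self-adjoint. Serre duality shows that a form orthogonal to $S_k$ has a companion. Now suppose that $c(\fm')=1$, and put $S=M\cap S_k$, a hyperplane in $M$. Counting dimensions, we see that the pairing maps $M$ onto the dual of $S$. Every non-zero Hecke submodule of $M$ contains $E$. So if $S\neq0$, then $E$ lies in $S$ and hence not in the right kernel of the pairing on $M$, and this kernel must vanish. Thus $M$ is self-dual, and Nakayama's lemma gives Theorem 1.

The proof in [O3] uses instead a pairing on $M_k\times S_k$ which Ulmer [U] obtained from a Selmer group of the universal elliptic curve over the Igusa curve. It quotes Ulmer's determination of the kernel, and follows the Hecke operators through each map in his construction. Here neither the Igusa curve nor the Selmer group occurs, and both properties of the pairing are proved from its formula. We also dispense with the integral duality between modular forms and Hecke algebras, and, for the numerical criterion, with the computation of congruence modules in [O2]. We quote only the basic theory of classical and (mod $p$) modular forms, Hida's control theorem and, for Theorem 2, the constant terms of Eisenstein series. The related results of [SW], [Wa] and Wake and Wang-Erickson [WW] rest on Galois representations and Iwasawa theory, which are not needed here either.

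Several ingredients are old. Restriction to the supersingular points, with the roles of $B$ and of duality, comes from Robert [R], Serre [S] and Edixhoven [E]. The plan of using a Hecke equivariant pairing that detects companions is Ohta's, as are the Atkin--Lehner twist in higher level and the substance of the elementary lemmas (1.3.2), (1.4.1) and (3.1.1), which we reprove. The $p$-th root taken in 2.2 is modelled on Ulmer's Artin--Schreier construction, and the end of that subsection is an argument with Tate's $\theta$-cycles (cf.\ [J]). Finally, Ohta's sequel [O4] settles two cases outside the range of [O3], which we do not treat, using a new construction of a pairing. We know [O4] only from its abstract and from its use in [Wa]. We therefore cannot compare the two constructions in detail, and we claim no priority over [O4] for the pairing or for Theorem 2.

\medskip
Section 1 collects the facts we need on modular forms. Section 2 defines the pairing in arbitrary level and proves its two properties. In Section 3 we deduce Theorems 1 and 2 in general form, as (3.3.1) and (3.2.1) respectively.

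\sect{\S1. Preliminaries on modular forms (mod $p$)}

\sub{1.1. Notation.}
Fix a prime $p\ge5$, an integer $N\ge1$ prime to $p$, an algebraic closure $\F$ of $\F_p$, and a primitive $N$-th root of unity $\zeta\in\F$. Let $M_r(\Gamma;\Z)$ be the group of modular forms of weight $r$ on $\Gamma$ with $q$-expansion in $\Z[[q]]$. Put $M_r(\Gamma;\mathcal O)=M_r(\Gamma;\Z)\otimes\mathcal O\subset\mathcal O[[q]]$ for a ring $\mathcal O$, and similarly for cusp forms. For $r\geq2$ we abbreviate
\[
M_r=M_r(\Gamma_1(N);\F),\qquad S_r=S_r(\Gamma_1(N);\F).
\]

We recall the geometric description of these spaces ([K1], Chapter 1; [Gr], \S\S2, 3, 10). If $N\ge5$, let $X=X_1(N)$ and $G=1$. If $N\le4$, let $X=X(12)$ and $G=\Gamma_1(N)/\Gamma(12)$. In both cases $X$ is taken as a smooth connected projective curve over $\F$, and $|G|$ is prime to $p$. The curve carries the line bundle $\om$, of positive degree, with the Kodaira--Spencer isomorphism $\om^2\cong\Omega^1_X(\mathrm{cusps})$, $f\mapsto f\,dq/q$. We have
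\[
M_r=H^0(X,\om^r)^G,\qquad S_r=H^0(X,\om^{r-2}\otimes\Omega^1_X)^G.
\]
So $f\in M_r$ has a value $f(x)\in\om_x^r$ at every pair $x=(C_x,P_x)$, where $C_x$ is an elliptic curve over $\F$, $P_x$ is a point of order $N$, and $\om_x=H^0(C_x,\Omega^1)$.

Let $\Sigma$ be a set of representatives for the finitely many isomorphism classes of supersingular pairs. The number $\epsilon_x=|\Aut x|$ divides $12$, and $|G|/\epsilon_x$ points of $X$ lie above $x$. For $n$ prime to $p$, let $I_n(x,y)$ be the set of isogenies $\phi:C_x\to C_y$ of degree $n$ with $\phi P_x=P_y$. At a supersingular pair $x$, the definition of the Hecke operator reads
\[
(T(n)f)(x)=\frac1n\sum_{y\in\Sigma}\frac1{\epsilon_y}\sum_{\phi\in I_n(x,y)}\phi^*f(y).
\tag{1.1.1}
\]
Here $n$ need not be prime to $N$. By a \emph{Hecke module} we mean an $\F$-vector space with commuting operators $T(n)$ for $p\nmid n$.

We use two more operators. Put $Vf=f(q^p)$. If $f\in M_r$ has coefficients in $\F_p$, then $Vf=f^p$ and $T(n)(f^p)=(T(n)f)^p$. Hence $V:M_r\to M_{pr}$ is a map of Hecke modules.

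Next let $\pi_x:C_x\to C_x/\langle P_x\rangle$ be the quotient map, choose $Q_x\in C_x[N]$ with Weil pairing $e_N(P_x,Q_x)=\zeta$, and put $wx=(C_x/\langle P_x\rangle,\pi_xQ_x)$. This does not depend on $Q_x$, and $w$ is an involution on isomorphism classes. The Atkin--Lehner operator $(Wf)(x)=\pi_x^*f(wx)$ respects products, and is bijective on $M_r$ and on $S_r$. As these spaces have bases with coefficients in $\F_p$, we get
\[
WVL=VL=\{h^p\mid h\in L\}\qquad\text{for }L=M_r\text{ or }S_r.
\tag{1.1.2}
\]

\sub{1.2. Values at supersingular points.}
Let $E_r$ be the Eisenstein series of level one and weight $r$ with constant term $1$. Let $A$ and $B$ be the reductions of $E_{p-1}$ and $E_{p+1}/12$. Their $q$-expansions are $1$ and $E_2/12$. The form $A$ is the Hasse invariant, whose zeros on $X$ are the supersingular points and are simple. Hence for $r\ge2$,
\[
f\in M_{r+p-1}\text{ vanishes on }\Sigma\iff\text{the $q$-expansion of $f$ lies in }M_r.
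\tag{1.2.1}
\]
The inclusion $M_r\subset M_{r+p-1}$ is Hecke equivariant. The values of a $q$-expansion on $\Sigma$ depend on the weight in which it is regarded, so we shall always specify this weight.

For $f\in M_r$, the Ramanujan derivative $\partial f=\theta f-\frac r{12}E_2f$ lies in $M_{r+2}$. So $\theta f=A\,\partial f+rBf$ lies in $M_{r+p+1}$ (cf.\ [K2]), and the $q$-expansions give $T(n)\theta=n\theta T(n)$. By iteration, $\theta^jf\in M_{r+j(p+1)}$ has the values
\[
(\theta^jf)(x)=r(r+1)\cdots(r+j-1)\,B(x)^jf(x)\qquad(x\in\Sigma).
\tag{1.2.2}
\]

The next lemma is known ([R]; [E], \S7).

\begin{stmt}{Lemma (1.2.3)}
{\rm i)} The differential attached to $B/A$ has residue $1$ at each supersingular point of $X$. In particular $B$ has no zero on $\Sigma$.

{\rm ii)} If $x,y\in\Sigma$ and $\phi:C_x\to C_y$ is any isogeny of degree $n$ prime to $p$, then $\phi^*B(y)=nB(x)$.
\end{stmt}

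\begin{proof}
i) The function $t=A^{12}/\Delta^{p-1}$ has a zero of order $12$ at each supersingular point. Since $\theta\Delta=E_2\Delta$, we have $dt/t=12\,(B/A)\,dq/q$.

ii) We may assume that $n$ is a prime $l$. The rule $\phi\mapsto\phi^*B-lB$ is a form of weight $p+1$ on $\Gamma_0(l)$, with $q$-expansion
\[
l^{p+1}B(q^l)-lB(q)=\tfrac l{12}\bigl(lE_2(q^l)-E_2(q)\bigr).
\]
This is also the $q$-expansion of a form of weight two on $\Gamma_0(l)$. By the $q$-expansion principle, $\phi^*B-lB$ is divisible by $A$.
\end{proof}

A \emph{supersingular form} of weight $r$ is a family $s$ of $\Aut(x)$-invariant elements $s(x)\in\om_x^r$, for $x\in\Sigma$. Equivalently, it is a $G$-invariant section of the restriction of $\om^r$ to the supersingular points of $X$. In weight $p+1$ we put
\[
R(s)=\sum_{x\in\Sigma}\frac1{\epsilon_x}\frac{s(x)}{B(x)}\in\F.
\]

\begin{stmt}{Lemma (1.2.4)}
{\rm i)} $R$ vanishes on $S_{p+1}$.

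{\rm ii)} Let $k,k'\ge2$ with $k+k'=p+1$, and let $s$ be a supersingular form of weight $k'$. If $R(sh)=0$ for all $h\in S_k$, then $s$ is the restriction of an element of $M_{k'}$.
\end{stmt}

\begin{proof}
For $F$ of weight $p+1$, (1.2.3) shows that $|G|R(F)$ is the sum of the residues of $F/A$ at the supersingular points of $X$. So i) is the residue theorem.

In ii), regard $s/A$ as a family of principal parts for $\om^{2-k}$. By Serre duality, it comes from a section of $\om^{2-k}$ with no other poles provided that the residues of $sh/A$ have sum zero for every $h\in H^0(X,\om^{k-2}\otimes\Omega^1_X)$. This sum does not change when $h$ is replaced by its average over $G$, which lies in $S_k$. It is therefore zero. Multiply the resulting section by $A$, and average over $G$.
\end{proof}

\sub{1.3. Eisenstein components.}
From now on we fix integers $k,k'$ and primitive Dirichlet characters $\chi,\psi$ such that
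\[
\begin{cases}
p\nmid\varphi(N),\quad 3\le k\le p-1,\quad k'=p+1-k,\quad (k,N)\ne(p-1,1);\\
\cond(\chi)\cond(\psi)=N,\quad \chi\psi(-1)=(-1)^k.
\end{cases}
\tag{1.3.1}
\]
These are the standing hypotheses of [O3], (3.3.2). Let $\fr$ be the ring of integers of a finite extension of $\Q_p$ containing the values of $\chi$ and $\psi$, with prime element $\varpi$ and residue field $\fk\subset\F$. We write $a(n;f)$ for the coefficient of $q^n$ in $f$.

Let $E_k(\chi,\psi)\in M_k(\Gamma_1(N);\fr)$ be the Eisenstein eigenform with
\[
a(n;E_k(\chi,\psi))=\sum_{t\mid n}\chi(t)\psi(n/t)t^{k-1}\qquad(n\ge1).
\]
Let $E\in M_k$ and $E'\in M_{k'}$ be the reductions of $E_k(\chi,\psi)$ and $E_{k'}(\psi,\chi)$. They determine maximal ideals $\fm$ and $\fm'$ of the $\fr$-algebras generated by all $T(n)$ in weights $k$ and $k'$. Let $M\subset M_k$ be the subspace on which $T(n)-a(n;E)$ is nilpotent for every $n$ prime to $p$, and put $S=M\cap S_k$. Define $M'\supset S'$ in the same way from $E'$.

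\begin{stmt}{Lemma (1.3.2)}
{\rm i)} $\dim M=\dim S+1$.

{\rm ii)} $\theta$ is injective on $M$.

{\rm iii)} Every non-zero Hecke submodule of $M$ contains $E$.

{\rm iv)} $M=M_k(\Gamma_1(N);\fk)_{\fm}\otimes_{\fk}\F$.

\noindent The same statements hold for $k'$, $M'$, $S'$, $E'$ and $\fm'$.
\end{stmt}

\begin{proof}
The argument applies to any weight between $2$ and $p-1$, so we write it for $k$. Suppose that characters $\chi_1,\psi_1$ modulo $N$ satisfy
\[
\psi_1(l)+\chi_1(l)l^{k-1}=\psi(l)+\chi(l)l^{k-1}\quad\text{in }\F
\]
for all primes $l\nmid Np$. As $l$ runs through the primes in a given invertible class modulo $N$, $l^{k-1}$ takes at least two values in $\F_p$. So $\chi_1,\psi_1$ have the same reductions as $\chi,\psi$. Since $p\nmid\varphi(N)$, it follows that $\chi_1=\chi$ and $\psi_1=\psi$ on $(\Z/N\Z)^\times$.

i) By lifting idempotents, $\dim M-\dim S$ is the dimension of the part of the Eisenstein space in characteristic zero whose eigenvalues reduce to those of $E$. The Eisenstein space has the basis $E_k(\chi_1,\psi_1)(q^d)$, where $\chi_1,\psi_1$ are primitive, $\chi_1\psi_1(-1)=(-1)^k$ and $d\cond(\chi_1)\cond(\psi_1)\mid N$, with the usual modification for trivial characters in weight two. By the above, only $E_k(\chi,\psi)$ contributes.

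ii) Let $0\ne f\in M$ and $\theta f=0$. By (1.2.2), $f$ vanishes on $\Sigma$, so $f/A$ is a non-zero section of $\om^{k-p+1}$. Hence $k=p-1$ and $f\in\F A$. But $T(l)A=(1+l^{k-1})A$ for $l\nmid Np$. So $\chi$ and $\psi$ are trivial and $N=1$, which is excluded.

iii) A non-zero submodule contains an $f\ne0$ with $T(n)f=a(n;E)f$ for all $n$ prime to $p$. For these $n$ we get $a(n;f)=a(1;f)a(n;E)$. Thus $\theta(f-a(1;f)E)=0$, and $f\in\F E$ by ii).

iv) The generalized eigenspaces of $T(p)$ in $M$ are Hecke submodules. By iii), its only eigenvalue on $M$ is $a(p;E)$.
\end{proof}

\sub{1.4. Ordinary $\Lambda$-adic forms.}
Let $\Lambda=\fr[[T]]$, where $1+T$ corresponds to a topological generator $\gamma$ of $1+p\Z_p$. Let $e\,M(N;\Lambda)$ be the space of ordinary $\Lambda$-adic modular forms of level $N$. Hida's Hecke algebra $e\,\cH(N;\fr)$ acts faithfully on it. We use Hida's control theorem in the following form ([H], Chapter 7; [O1], \S2): \emph{$e\,M(N;\Lambda)$ is finite and free over $\Lambda$, and specialization gives an isomorphism}
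\[
e\,M(N;\Lambda)^{(k-2)}/(1+T-\gamma^{k-2})\cong e\,M_k(\Gamma_1(N)\cap\Gamma_0(p);\fr)
\]
\emph{commuting with all $T(n)$.} Here $e$ is the ordinary projector. The superscript denotes the summand on which $(\Z/p\Z)^\times$ acts by $\omega^{k-2}$, where $\omega$ is the Teichm\"uller character.

Let $\fM$ be the maximal ideal of $e\,\cH(N;\fr)$ attached to the $\Lambda$-adic Eisenstein series with characters $(\chi\omega^{k-2},\psi)$. It is generated by $\varpi$, $T$ and all $T(n)-a(n;E_k(\chi,\psi))$. Put
\[
\cH=e\,\cH(N;\fr)_{\fM},\qquad \cM=e\,M(N;\Lambda)_{\fM}.
\]
Then $\cM$ is a faithful $\cH$-module and a direct summand of $e\,M(N;\Lambda)^{(k-2)}$.

\begin{stmt}{Lemma (1.4.1)}
The Hecke modules $\cM\otimes_\Lambda\F$ and $M$ are isomorphic.
\end{stmt}

\begin{proof}
The operators $T(p)$ of levels $N$ and $Np$ agree on $q$-expansions modulo $p$. So $e\,M_k\subset e\,M_k(\Gamma_1(N)\cap\Gamma_0(p);\F)$. As $a(p;E)=\psi(p)\neq0$, the control theorem and (1.3.2), iv) reduce us to showing that these two spaces have the same dimension (cf.\ Gouv\^ea [Go] for cusp forms).

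In characteristic zero, $M_k(\Gamma_1(N)\cap\Gamma_0(p))$ is the direct sum of the $p$-new cusp forms and two copies of $M_k(\Gamma_1(N))$. On the new part, the eigenvalues of $T(p)^2$ are roots of unity times $p^{k-2}$ ([Mi], Theorem 4.6.17). These are not units, since $k\ge3$. On the old part, $T(p)$ is given in terms of the operators of level $N$ by
\[
\begin{pmatrix}T(p)&1\\-p^{k-1}\langle p\rangle&0\end{pmatrix}.
\]
Reducing this matrix modulo $p$, we see that it has exactly $\dim e\,M_k$ unit eigenvalues.
\end{proof}

\sect{\S2. The supersingular pairing}

\sub{2.1. Definition and Hecke equivariance.}
For $f,g\in M_k$, the forms $f\cdot WVg$ and $B^k$ both have weight $k(p+1)$. We can therefore define an $\F$-bilinear pairing by
\[
(f,g)=\sum_{x\in\Sigma}\frac1{\epsilon_x}\,\frac{f(x)\,(WVg)(x)}{B(x)^k}\in\F.
\tag{2.1.1}
\]

\begin{stmt}{Proposition (2.1.2)}
We have $(T(n)f,g)=(f,T(n)g)$ for every $n$ prime to $p$.
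\end{stmt}

\begin{proof}
Let $\phi\in I_n(x,y)$, with dual isogeny $\hat\phi$. Since $\hat\phi P_y=nP_x$, there is a unique isogeny $\phi^w$ of degree $n$ such that
\[
\phi^w\pi_y=\pi_x\hat\phi.
\]
We have $e_N(P_x,\hat\phi Q_y)=e_N(P_y,Q_y)=\zeta$, so $\hat\phi Q_y$ is a possible choice of $Q_x$. Hence $\phi^w\in I_n(wy,wx)$. The maps $I_n(x,y)\to I_n(wy,wx)$ so obtained are injective. As $w\Sigma$ is again a set of representatives, summing the cardinalities over all $x,y\in\Sigma$ shows that they are bijective. For $n=1$ this gives $\epsilon_{wx}=\epsilon_x$.

Put $F=Vg$. By (1.1.1),
\[
n\,(T(n)f,g)=\sum_{x,y\in\Sigma}\frac1{\epsilon_x\epsilon_y}\sum_{\phi\in I_n(x,y)}
\frac{\phi^*f(y)\cdot\pi_x^*F(wx)}{B(x)^k}.
\]
Apply the isomorphism $\hat\phi^*$ to the numerator and the denominator of the last fraction. It takes $\phi^*f(y)$ to $n^kf(y)$, and it takes $B(x)^k$ to $n^kB(y)^k$ by (1.2.3). So the fraction equals
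\[
\frac{f(y)\cdot\pi_y^*(\phi^w)^*F(wx)}{B(y)^k}.
\]
Now sum over $x$ and $\phi$. Formula (1.1.1) at $wy$ gives
\[
\sum_{x\in\Sigma}\frac1{\epsilon_x}\sum_{\phi\in I_n(x,y)}(\phi^w)^*F(wx)=n\,(T(n)F)(wy).
\]
Since $T(n)F=VT(n)g$, the total is $n\,(f,T(n)g)$.
\end{proof}

\sub{2.2. Relation with companions.}
For $f\in M_k$, the form $\theta^{k'-1}f$ has weight $k+(k'-1)(p+1)=pk'$. The $p$-th power map $\om_x^{k'}\to\om_x^{pk'}$ is bijective. So there is a unique supersingular form $s_f$ of weight $k'$ with
\[
s_f(x)^p=(\theta^{k'-1}f)(x)=\kappa\,B(x)^{k'-1}f(x),\qquad \kappa=k(k+1)\cdots(p-1)\in\F_p^\times,
\]
the second equality being (1.2.2). As $k'-1-p=-k$, we obtain
\[
R(s_fh)^p=\kappa\,(f,g)\qquad\text{if }g,h\in M_k\text{ and }WVg=h^p.
\tag{2.2.1}
\]

\begin{stmt}{Proposition (2.2.2)}
If $f\in M_k$ satisfies $(f,S_k)=0$, then $f$ has a companion: $\theta^{k'}f=\theta g$ for some $g\in M_{k'}$.
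\end{stmt}

\begin{proof}
By (1.1.2) and (2.2.1), $R(s_fh)=0$ for all $h\in S_k$. By (1.2.4), $s_f$ is the restriction of some $u\in M_{k'}$. The form
\[
g=\theta^{k'-1}f-u^p\in M_{pk'}
\]
vanishes on $\Sigma$ and satisfies $\theta g=\theta^{k'}f$. Let $m\ge0$ be the least integer such that the $q$-expansion of $g$ lies in $M_r$ with $r=k'+m(p-1)$. By (1.2.1) we have $m<k'$. It remains to show that $m=0$.

Suppose that $m\ge1$. Then $g$, taken in weight $r$, is not identically zero on $\Sigma$. The integers $r,r+1,\dots,r+k-1$ are congruent modulo $p$ to $k'-m,\dots,p-m$, so none is divisible by $p$. By (1.2.2), $\theta^kg\in M_{r+k(p+1)}$ is not identically zero on $\Sigma$ either. But its $q$-expansion is $\theta^pf=\theta f$, which lies in $M_{k+p+1}$. This weight is smaller by $(m+k)(p-1)$, contradicting (1.2.1).
\end{proof}

\sect{\S3. The Gorenstein property of Eisenstein components}

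\sub{3.1. Companions and self-duality.}
Following [O3], let $c(\fm')$ be the dimension of the space of forms in $M_{k'}(\Gamma_1(N);\fk)_{\fm'}$ which have a companion in $M_k(\Gamma_1(N);\fk)$. The companion relation is linear. So by (1.3.2), iv), $c(\fm')$ is also the dimension over $\F$ of the space of forms in $M'$ with a companion in $M_k$.

\begin{stmt}{Lemma (3.1.1)}
The forms in $M$ having a companion make up a space of dimension $c(\fm')$, which contains $E$.
\end{stmt}

\begin{proof}
For $p\nmid n$ we have $a(n;E)=n^{k-1}a(n;E')$, because $k+k'\equiv2\pmod{p-1}$. In particular $E$ and $E'$ are companions.

Let $T(n)$ act on $M_k\oplus M_{k'}$ as $(T(n),n^{k-1}T(n))$. The generalized eigenspace for the eigenvalues $a(n;E)$ is $M\oplus M'$. The space of companion pairs is stable under this action, since $T(n)\theta=n\theta T(n)$. Hence it is stable under the projection onto $M\oplus M'$. So an element of $M$ with a companion has one in $M'$, and an element of $M'$ with a companion has one in $M$. These are unique by (1.3.2), ii), as $\theta^{k'}$ and $\theta$ have the same kernel.
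\end{proof}

We write $L^\vee$ for the $\F$-dual of a Hecke module $L$.

\begin{stmt}{Theorem (3.1.2)}
Suppose that $c(\fm')=1$. Then either $S=0$, or the pairing {\rm(2.1.1)} is perfect on $M\times M$. In both cases $M\cong M^\vee$ as Hecke modules.
\end{stmt}

\begin{proof}
If $S=0$, then $M=\F E$ is self-dual. Assume that $S\ne0$, so that $E\in S$ by (1.3.2), iii).

By (2.1.2), $M$ is orthogonal to every generalized eigenspace of $S_k$ other than $S$. Thus an element of the kernel of
\[
M\to S^\vee,\qquad f\mapsto(f,\,\cdot\,)
\]
is orthogonal to $S_k$, and has a companion by (2.2.2). By (3.1.1), the kernel has dimension at most one. Since $\dim M=\dim S+1$, the map is surjective. In particular $(f,E)\ne0$ for some $f\in M$.

The right kernel $\{g\in M\mid(M,g)=0\}$ is therefore a Hecke submodule of $M$ which does not contain $E$. It is zero by (1.3.2), iii).
\end{proof}

\sub{3.2. The criterion in terms of Bernoulli numbers.}
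This subsection is not needed for the first assertion of (3.3.1). Let $\eta$ and $\bar\eta$ be the primitive characters attached to $\chi\psi^{-1}$ and $\chi^{-1}\psi$. Put
\[
b=B_{k,\eta}\prod_{l\mid N}\bigl(l^k-\bar\eta(l)\bigr),\qquad
b'=B_{k',\bar\eta}\prod_{l\mid N}\bigl(l^{k'}-\eta(l)\bigr),
\]
where $l$ runs over primes. Up to a unit, $b'$ is the number in [O3], (3.2.3).

The constant terms of Eisenstein series are given in [BM], Proposition 4. At each cusp, the constant term of $E_k(\chi,\psi)$ is either zero or of the form $\xi b/2k$, and the second case occurs. Here $\xi$ is a product of a root of unity, a quotient of Gauss sums of conductors dividing $N$, and integral powers of primes dividing $N$. Thus $\xi/2k$ is a $p$-adic unit. It follows that $b\in\fr$, and that $E$ is a cusp form exactly when $b$ is not a unit. The same holds for $E'$ and $b'$.

\begin{stmt}{Theorem (3.2.1)}
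We have $c(\fm')=1$ if and only if $b$ or $b'$ is a unit of $\fr$. If $b'$ is a unit, then $\dim M'=1$.
\end{stmt}

\begin{proof}
If $b'$ is a unit, then $E'\notin S'$. By (1.3.2) we get $S'=0$ and $\dim M'=1$. In the same way $\dim M=1$ if $b$ is a unit. In either case $c(\fm')=1$ by (3.1.1).

Suppose that neither is a unit, so that $E$ and $E'$ are cusp forms. As they are companions and $a(pn;E')=\chi(p)a(n;E')$, we have the identity
\[
\theta^{k'-1}E=A^{k'}E'-\chi(p)VE'\quad\text{in }M_{pk'}.
\]
By (1.1.2), $-\chi(p)VE'=u^p$ with $u\in S_{k'}$. Then $s_E$ is the restriction of $u$. For every $h\in M_k$ we have $uh\in S_{p+1}$, so $R(s_Eh)=0$ by (1.2.4), i). By (1.1.2) and (2.2.1), this means that $(E,M_k)=0$. Thus $S\ne0$ and the pairing on $M$ is degenerate. Theorem (3.1.2) shows that $c(\fm')\ne1$.
\end{proof}

\sub{3.3. Passage to Hida's Hecke algebra.}
We can now prove [O3], Theorem (3.3.2).

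\begin{stmt}{Theorem (3.3.1)}
Under the hypotheses {\rm(1.3.1)}, suppose that $c(\fm')=1$. Then $\cH=e\,\cH(N;\fr)_{\fM}$ is a Gorenstein ring. In particular this holds when $b'$ is a unit.
\end{stmt}

\begin{proof}
By (1.3.2), iii), the common kernel in $M$ of the operators $T(n)-a(n;E)$, $p\nmid n$, is the line $\F E$. Dually, the quotient of $M^\vee$ by the images of these operators is one-dimensional. By (3.1.2), the same is true of $M$.

The $\cH$-modules $\cM$ and $\Hom_\Lambda(\cM,\Lambda)$ are faithful, and are finite and free over $\Lambda$. By (1.4.1), tensoring them with $\F$ gives $M$ and $M^\vee$. Nakayama's lemma shows that both are cyclic, and hence both are isomorphic to $\cH$. So $\cH$ is free over $\Lambda$, and
\[
\cH\cong\Hom_\Lambda(\cH,\Lambda)
\]
as $\cH$-modules. The quotient of $\cH$ by the regular sequence $\varpi,T$ is then isomorphic to its own $\fk$-dual, so $\cH$ is Gorenstein. The last assertion follows from (3.2.1).
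\end{proof}

\begin{thebibliography}{WW}

\bibitem[BM]{BM} N. Billerey and R. Menares, \emph{Strong modularity of reducible Galois representations}, Trans. Amer. Math. Soc. 370 (2018), 967--986; arXiv:1604.01173.

\bibitem[E]{E} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. 109 (1992), 563--594.

\bibitem[Go]{Go} F. Gouv\^ea, \emph{On the ordinary Hecke algebra}, J. Number Theory 41 (1992), 178--198.

\bibitem[Gr]{Gr} B. Gross, \emph{A tameness criterion for Galois representations associated to modular forms (mod $p$)}, Duke Math. J. 61 (1990), 445--517.

\bibitem[HP]{HP} G. Harder and R. Pink, \emph{Modular konstruierte unverzweigte abelsche $p$-Erweiterungen von $\Q(\zeta_p)$ und die Struktur ihrer Galoisgruppen}, Math. Nachr. 159 (1992), 83--99.

\bibitem[H]{H} H. Hida, \emph{Elementary theory of $L$-functions and Eisenstein series}, Cambridge University Press, 1993.

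\bibitem[J]{J} N. Jochnowitz, \emph{A study of the local components of the Hecke algebra mod $l$}, Trans. Amer. Math. Soc. 270 (1982), 253--267.

\bibitem[K1]{K1} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350 (1973), 69--190.

\bibitem[K2]{K2} N. Katz, \emph{A result on modular forms in characteristic $p$}, Lecture Notes in Math. 601 (1977), 53--61.

\bibitem[Ku]{Ku} M. Kurihara, \emph{Ideal class groups of cyclotomic fields and modular forms of level 1}, J. Number Theory 45 (1993), 281--294.

\bibitem[Mi]{Mi} T. Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem[O1]{O1} M. Ohta, \emph{Ordinary $p$-adic \'etale cohomology groups attached to towers of elliptic modular curves}, Compositio Math. 115 (1999), 241--301.

\bibitem[O2]{O2} M. Ohta, \emph{Congruence modules related to Eisenstein series}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 225--269.

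\bibitem[O3]{O3} M. Ohta, \emph{Companion forms and the structure of $p$-adic Hecke algebras}, J. Reine Angew. Math. 585 (2005), 141--172. Statement numbers refer to arXiv:math/0403428.

\bibitem[O4]{O4} M. Ohta, \emph{Companion forms and the structure of $p$-adic Hecke algebras II}, J. Math. Soc. Japan 59 (2007), 913--951.

\bibitem[R]{R} G. Robert, \emph{Congruences entre s\'eries d'Eisenstein, dans le cas supersingulier}, Invent. Math. 61 (1980), 103--158.

\bibitem[S]{S} J.-P. Serre, \emph{Two letters on quaternions and modular forms (mod $p$)}, Israel J. Math. 95 (1996), 281--299.

\bibitem[SW]{SW} C. Skinner and A. Wiles, \emph{Ordinary representations and modular forms}, Proc. Nat. Acad. Sci. U.S.A. 94 (1997), 10520--10527.

\bibitem[U]{U} D. Ulmer, \emph{$p$-descent in characteristic $p$}, Duke Math. J. 62 (1991), 237--265.

\bibitem[Wa]{Wa} P. Wake, \emph{Hecke algebras associated to $\Lambda$-adic modular forms}, J. Reine Angew. Math. 700 (2015), 113--128; arXiv:1202.3660.

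\bibitem[WW]{WW} P. Wake and C. Wang-Erickson, \emph{Pseudo-modularity and Iwasawa theory}, Amer. J. Math. 140 (2018), 977--1040; arXiv:1505.05128.

\end{thebibliography}
\end{document}
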